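\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\GS}{\mathfrak S}
\newcommand{\GH}{\mathfrak H}
\newcommand{\GG}{\mathfrak G}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-commutators in quasi-normed ideals]
{Quasi-commutators in quasi-normed ideals:\\ a proof by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-normed ideals, functional calculus, quasi-commutators, Cayley transform}
\subjclass[2020]{Primary 47A55, 47B10; Secondary 47A60, 47B47}

\begin{abstract}
We give a short proof of A.~V.~Sobolev's estimate for $f(A)J-Jf(B)$ in a $q$-normed ideal, where $A,B$ are self-adjoint, $J$ is bounded, and $f$ has a singularity of the type $|x-x_0|^\g$. The proof consists of a dyadic partition, the Cayley transform and a telescoping sum. It gives the H\"older exponent $\s<\g$ with $n>1/q$ derivatives of $f$, in place of the original $n>1/q+\s$. For $\g<1$ a short additional argument reaches $\s=\g$ in every $q$-normed ideal.
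\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be self-adjoint operators and let $J$ be a bounded operator. This note is about the size of $f(A)J-Jf(B)$ in an ideal $\GS$ of compact operators, when the size of $V=AJ-JB$ is known and $f$ has an isolated singularity. The model case is $f(x)=|x|^\g$. We write $\GS_p$, $0<p<\infty$, for the Schatten--von Neumann classes.

Fractional powers of non-negative operators were estimated in normed ideals by Birman, Koplienko and Solomyak \cite{BKS}. Aleksandrov and Peller \cite{AP} treated all H\"older functions, under a restriction on the ideal. Sobolev \cite[Theorem 2.4]{Sob} dispensed with this restriction for compactly supported $f$ such that $|f^{(k)}(x)|\le C|x-x_0|^{\g-k}$, $0\le k\le n$. He proved that in every $q$-normed ideal
\begin{equation}\label{intro:eq}
\|f(A)J-Jf(B)\|_\GS\le C(f)\,\|J\|^{1-\s}\,\bigl\||V|^\s\bigr\|_\GS,
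\end{equation}
provided that $0<\s\le1$, $\s<\g$ and $(n-\s)q>1$. This inequality has become a standard tool in the study of entanglement entropy, see e.g.\ \cite{PS}. Its proof in \cite{Sob} constructs a quasi-analytic extension of $f$, establishes the Helffer--Sj\"ostrand formula for it, splits the resulting integral over a Whitney-type covering, and expands both resolvents in power series on each disc.

Later work has used other methods. For $\g<1$ Ricard \cite{Ric} obtained the exponent $\s=\g$ for fractional powers in $\GS_p$, $p<1$. Huang, Sukochev and Zanin \cite{HSZ} did so for Sobolev's class of functions, with $n$ large enough, in $\GS_p$ and in powers of fully symmetric spaces. Both papers rest on estimates for Schur multipliers or double operator integrals. McDonald and Sukochev \cite{MS} obtained Lipschitz and H\"older bounds in $\GS_p$, $p\le 1$, by wavelet expansions.

Our aim is to prove \eqref{intro:eq}, in full generality, with none of this apparatus. We cut $f$ into dyadic pieces around $x_0$, and move the piece of size $r$ to the unit circle by the Cayley transform of scale $r$. There it is a $C^n$-function of unitary operators $U,W$, and the telescoping formula for $U^jJ-JW^j$ gives a \emph{Lipschitz} bound in terms of $UJ-JW$. The H\"older exponent then costs nothing, because the singular numbers of $UJ-JW$ are at most $2\|J\|$ and also at most $2r^{-1}$ times those of $V$. For this reason $\s$ disappears from the smoothness condition, which becomes $nq>1$.

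The ingredients are known. The closest earlier result is Peller's theorem \cite{Pel} that functions of the Besov class $B^{1/p}_{\infty p}(\T)$ are Lipschitz in $\GS_p$, $p<1$, on unitary operators. Our Lemma \ref{unitary:lem} is a cruder version of it, valid for all $q$-normed ideals. Separating the variables in a divided difference by a Fourier series is a device of Birman, Solomyak and Peller, see \cite{BS,Pel}; for a recent use with smooth functions see \cite[Lemma 3.1]{MZ}. The bound \eqref{tail:eq} is a one-sided form of the classical estimate for the remainder of a Fourier series, see \cite{Zyg}. That Peller's theorem can be carried to the line by the Cayley transform is remarked in \cite{Sob,MS}. Dyadic splitting near the singularity is used in \cite{Ric,HSZ}, and the two bounds for $UJ-JW$ are the ones Sobolev uses for resolvents in \cite[Lemma 2.2]{Sob}. What we add is the combination: applied one scale at a time, the simplest unitary estimate yields the whole theorem. None of the results just quoted is assumed.

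The statements are in Sect.~\ref{main:sect}, and the complete proof of \eqref{intro:eq} is Sect.~\ref{proof:sect}. Sect.~\ref{end:sect} is a supplement on the case $\s=\g$.

\section{Main results}\label{main:sect}

\subsection{Quasi-normed ideals}
The singular numbers of a compact operator $T$ are denoted by $s_1(T)\ge s_2(T)\ge\dots$, and $|T|=(T^*T)^{1/2}$. Throughout, $\GS$ is a two-sided ideal of compact operators, complete in a quasi-norm such that
\[
\|T\|\le\|T\|_\GS,\qquad \|Y_1TY_2\|_\GS\le\|Y_1\|\,\|T\|_\GS\,\|Y_2\|
\]
for all bounded $Y_1,Y_2$. If $s_l(S)\le Ms_l(T)$ for all $l$, then the Schmidt expansions give $S=Y_1TY_2$ with $\|Y_1\|\|Y_2\|\le M$. Hence for $T\in\GS$
\begin{equation}\label{mono:eq}
s_l(S)\le Ms_l(T)\ \text{ for all } l\quad\Longrightarrow\quad S\in\GS,\ \ \|S\|_\GS\le M\|T\|_\GS .
\end{equation}
In particular, $\GS$ is determined by singular numbers, and as usual we use the same symbol for operators between different spaces.

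The ideal is called \emph{$q$-normed}, $0<q\le1$, if its quasi-norm is equivalent to one whose $q$-th power is subadditive. By completeness we then have
\begin{equation}\label{sum:eq}
\Bigl\|\sum_jT_j\Bigr\|_\GS^q\le K\sum_j\|T_j\|_\GS^q
\end{equation}
whenever the right-hand side is finite, and the series converges both in $\GS$ and in the operator norm. Here $K$ depends only on the equivalence constants, and $K=1$ if $\|\cdot\|_\GS^q$ is itself subadditive.

\subsection{The estimates}
Let $A$ and $B$ be self-adjoint, possibly unbounded, operators in Hilbert spaces $\GH$ and $\GG$, and let $J:\GG\to\GH$ be bounded. We say that $V=AJ-JB$ is bounded if there is a bounded operator $V:\GG\to\GH$ such that
\[
(Ju,Aw)-(JBu,w)=(Vu,w),\qquad u\in D(B),\ w\in D(A).
\]
Since $A=A^*$, this means that $JD(B)\subset D(A)$ and $AJu-JBu=Vu$ for $u\in D(B)$.

\begin{cond}\label{f:cond}
For some $x_0\in\R$, $\g>0$, $R>0$ and integer $n\ge2$, the complex-valued function $f\in C(\R)\cap C^n(\R\setminus\{x_0\})$ vanishes outside $[x_0-R,x_0+R]$, and
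\[
\|f\|_{n,\g}=\max_{0\le k\le n}\ \sup_{x\ne x_0}|x-x_0|^{k-\g}|f^{(k)}(x)|<\infty .
\]
\end{cond}

\begin{thm}\label{main:thm}
Let $f$ satisfy Condition \ref{f:cond}, and let $\GS$ be a $q$-normed ideal with $nq>1$. Let $0<\s\le1$, $\s<\g$. If $V=AJ-JB$ is bounded and $|V|^\s\in\GS$, then $f(A)J-Jf(B)\in\GS$ and
\begin{equation}\label{main:eq}
\|f(A)J-Jf(B)\|_\GS\le CR^{\g-\s}\,\|f\|_{n,\g}\,\|J\|^{1-\s}\,\bigl\||V|^\s\bigr\|_\GS .
\end{equation}
The constant $C$ depends only on $n,q,\g,\s$ and $K$.
\end{thm}

\begin{rem}
Theorem 2.4 of \cite{Sob} is the same statement under the assumption $(n-\s)q>1$, so it is contained in Theorem \ref{main:thm}. For instance, two derivatives now suffice for all $q>1/2$ and all admissible $\s$, including $\s=1$ if $\g>1$.
\end{rem}

\begin{thm}\label{end:thm}
If $0<\g<1$, then Theorem \ref{main:thm} also holds with $\s=\g$.
\end{thm}

For powers of fully symmetric spaces and sufficiently large $n$, the bound with $\s=\g$ is due to \cite{HSZ}.

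\section{Proof of Theorem \ref{main:thm}}\label{proof:sect}

The letter $C$ stands for constants that depend only on the parameters listed in Theorem~\ref{main:thm}.

\subsection{Functions of unitary operators}
For $\varphi\in C^n(\T)$, where $\T$ is the unit circle, put $\varphi^{[n]}(\theta)=(d/d\theta)^n\varphi(e^{i\theta})$.

\begin{lem}\label{unitary:lem}
Let $\GS$ be a $q$-normed ideal, $nq>1$, and $\varphi\in C^n(\T)$. If $U$ and $W$ are unitary operators in $\GH$ and $\GG$, and $X=UJ-JW\in\GS$, then
\[
\|\varphi(U)J-J\varphi(W)\|_\GS\le C\,\|\varphi^{[n]}\|_\infty\,\|X\|_\GS .
\]
\end{lem}

\begin{proof}
Put $h=\varphi^{[n]}$ and write $\varphi(w)=\sum_{j\in\mathbb Z}c_jw^j$, so that $c_j=(ij)^{-n}\hat h(j)$ for $j\ne0$. As $n\ge2$ and $\hat h\in\ell^2$, we have $\sum|jc_j|<\infty$. Thus $\varphi(U)J-J\varphi(W)=T_++T_-$, where
\[
T_\pm=\sum_{j\ge1}c_{\pm j}\,(U^{\pm j}J-JW^{\pm j}).
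\]
It is enough to estimate $T_+$. Indeed, $T_-$ is the operator $T_+$ for $U^*,W^*$ and the function $\varphi(\overline w)$, and $U^*J-JW^*=-U^*XW^*$ has the same quasi-norm as $X$.

Substitute the telescoping sum $U^jJ-JW^j=\sum_{k=1}^jU^{k-1}XW^{j-k}$. The double series converges absolutely in the operator norm, and summing first over $j$ we get
\begin{equation}\label{tele:eq}
T_+=\sum_{k\ge1}U^{k-1}XW^{-k}\tau_k(W),\qquad \tau_k(w)=\sum_{j\ge k}c_jw^j .
\end{equation}
The tail $\tau_k$ is a convolution:
\[
\tau_k(e^{i\theta})=\frac{i^{-n}}{2\pi}\int_{-\pi}^{\pi}h(\theta-t)G_k(t)\,dt,\qquad G_k(t)=\sum_{j\ge k}j^{-n}e^{ijt}.
\]
Clearly $|G_k(t)|\le2k^{1-n}$. Also $|(1-e^{it})G_k(t)|\le 2k^{-n}$, because the coefficients $j^{-n}$ decrease to zero. Hence $|G_k(t)|\le k^{-n}\min\{2k,\pi/|t|\}$ for $|t|\le\pi$, and integration gives
\begin{equation}\label{tail:eq}
\|\tau_k\|_\infty\le\|h\|_\infty\,k^{-n}(2+\log k).
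\end{equation}
By \eqref{sum:eq}, \eqref{tele:eq} and \eqref{tail:eq},
\[
\|T_+\|_\GS^q\le K\|h\|_\infty^q\|X\|_\GS^q\sum_{k\ge1}k^{-nq}(2+\log k)^q,
\]
and the series converges since $nq>1$.
\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}
Subtracting $x_0$ from $A$ and $B$ does not change $V$, so let $x_0=0$. Let also $\|f\|_{n,\g}=1$.

\underline{Step 1: the Cayley transform.}
For $r>0$ consider the unitary operators
\[
U_r=\frac{A-ir}{A+ir}=I-2ir(A+ir)^{-1},\qquad W_r=\frac{B-ir}{B+ir}=I-2ir(B+ir)^{-1}.
\]
Then
\[
X_r:=U_rJ-JW_r=2ir\,(A+ir)^{-1}V(B+ir)^{-1}.
\]
The first expression has norm at most $2\|J\|$, and each resolvent in the second has norm at most $r^{-1}$. Therefore
\begin{equation}\label{sing:eq}
s_l(X_r)\le2\min\{\|J\|,\,r^{-1}s_l(V)\}\le2r^{-\s}\|J\|^{1-\s}s_l(V)^\s .
\end{equation}
By \eqref{mono:eq}, $X_r\in\GS$ and
\begin{equation}\label{X:eq}
\|X_r\|_\GS\le2r^{-\s}\|J\|^{1-\s}\bigl\||V|^\s\bigr\|_\GS .
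\end{equation}

\underline{Step 2: the dyadic partition.}
Fix $\psi\in C_0^\infty(\R)$, supported in $\{1/2\le|t|\le2\}$, such that $\sum_{m\in\mathbb Z}\psi(2^mt)=1$ for $t\ne0$. Put
\[
r_m=2^{-m}R,\qquad g_m(t)=\psi(t)f(r_mt).
\]
By Condition \ref{f:cond} and the Leibniz rule, $\|g_m^{(k)}\|_\infty\le Cr_m^\g$ for $0\le k\le n$. Moreover, $g_m=0$ for $m<0$, and $f(0)=0$. Consequently $f(x)=\sum_{m\ge0}g_m(x/r_m)$, uniformly on $\R$.

Define $\varphi_m$ on $\T$ by
\[
\varphi_m\Bigl(\frac{t-i}{t+i}\Bigr)=g_m(t),\quad t\in\R;\qquad \varphi_m(1)=0 .
\]
In other words, $\varphi_m(e^{i\theta})=g_m(-\cot(\theta/2))$ for $0<\theta<2\pi$. These functions are all supported in one compact subinterval of $(0,2\pi)$, on which $\cot(\theta/2)$ is smooth. Thus $\varphi_m\in C^n(\T)$ and $\|\varphi_m^{[n]}\|_\infty\le Cr_m^\g$. By the spectral theorem $g_m(A/r_m)=\varphi_m(U_{r_m})$, and likewise for $B$. So, with convergence in the operator norm,
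\[
f(A)J-Jf(B)=\sum_{m\ge0}\bigl(\varphi_m(U_{r_m})J-J\varphi_m(W_{r_m})\bigr).
\]
Lemma \ref{unitary:lem} and \eqref{sum:eq} now give
\begin{equation}\label{scales:eq}
\|f(A)J-Jf(B)\|_\GS^q\le C\sum_{m\ge0}r_m^{q\g}\,\|X_{r_m}\|_\GS^q,
\end{equation}
provided that the right-hand side is finite. It remains to insert \eqref{X:eq} and to note that $\sum_{m\ge0}r_m^{q(\g-\s)}=CR^{q(\g-\s)}$, because $\s<\g$. \qed

\section{Proof of Theorem \ref{end:thm}}\label{end:sect}

To reach $\s=\g$ we sum over the scales for each singular number separately. As in \cite{AP,HSZ}, we first estimate partial sums of singular numbers; a Hardy-type inequality then takes us to $\GS$. The only external fact needed is that $\|\cdot\|_{\GS_p}^p$ is subadditive for $0<p\le1$, see \cite{Rot}.

We may assume that $x_0=0$, $\|f\|_{n,\g}=1$ and, by homogeneity, $\|J\|=1$. Put $T=f(A)J-Jf(B)$ and $v_l=s_l(V)^\g$. Since $nq>1$, we can fix $\beta$ and $p$, depending only on $n$ and $q$, such that
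\[
1/q<\beta<1/p<n .
\]

\underline{Step 1: partial sums.}
For $N\ge1$ and compact $S$ let
\[
\|S\|_{p,N}^p=\sum_{l\le N}s_l(S)^p=\sup_P\|SP\|_{\GS_p}^p,
\]
where $P$ runs over orthogonal projections of rank at most $N$. The second expression shows that $\|\cdot\|_{p,N}^p$ is subadditive. With this quasi-norm, which is equivalent to the operator norm, the compact operators form a $p$-normed ideal with $K=1$. As $np>1$, we may use \eqref{scales:eq} for this ideal, with a constant independent of $N$. The first inequality in \eqref{sing:eq} gives
\[
\sum_{l\le N}s_l(T)^p\le C\sum_{l\le N}\sum_{m\ge0}r_m^{p\g}\min\{1,\,s_l(V)/r_m\}^p\le C\sum_{l\le N}v_l^p .
\]
In the last step we have used that for $0<\g<1$ and $s>0$
\[
\sum_{r_m\le s}r_m^{p\g}+s^p\sum_{r_m>s}r_m^{-p(1-\g)}\le Cs^{p\g}.
\]

\underline{Step 2: return to $\GS$.}
Put $d_N=\sum_{j\ge1}2^{-j\beta}v_{\lceil N/2^j\rceil}$. This sequence is non-increasing, and $v_{\lceil N/2^j\rceil}\le2^{j\beta}d_N$. By Step 1 and the monotonicity of $s_l(T)$ and $v_l$,
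\[
s_N(T)^p\le\frac CN\sum_{l\le N}v_l^p=C\int_0^1v_{\lceil Nt\rceil}^p\,dt
\le C\sum_{j\ge1}2^{-j}v_{\lceil N/2^j\rceil}^p\le Cd_N^p,
\]
since $\beta p<1$. The diagonal operator with entries $v_{\lceil N/2^j\rceil}$, $N\ge1$, is a sum of $2^j$ operators, each with the same singular numbers as $|V|^\g$. Hence by \eqref{mono:eq} and \eqref{sum:eq},
\[
\|T\|_\GS^q\le C\,\|\operatorname{diag}(d_N)\|_\GS^q\le C\sum_{j\ge1}2^{-j\beta q}\,2^j\,\bigl\||V|^\g\bigr\|_\GS^q .
\]
The series converges because $\beta q>1$. This is \eqref{main:eq} with $\s=\g$. \qed

\end{document}
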